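\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\medskip}

\begin{document}

\title{Online Processor Allocation for Supercomputers: Isolation at High Utilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study processor allocation on a $d$-dimensional mesh with $N$ nodes when jobs arrive and depart online and cannot be moved. For $d\ge3$, we show that jobs can be completely isolated from each other on an almost full machine. Our deterministic allocator accepts every sequence of utilization $1-\eps$ whose job sizes exceed a constant depending on $\eps$, and it gives each job a private connected subnetwork. For a job of size $k$, this subnetwork has distances $O((k/\eps)^{1/d})$ and carries any traffic that a dedicated cube could carry, with congestion $O_\eps(\log N)$. The distance bound and the logarithm are both optimal, even among deterministic allocators that scatter jobs and share links.

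In two dimensions, the same guarantees hold at a small constant utilization and are impossible above $9/10$. Without isolation, the best competitive ratio for average pairwise distance is $\Theta(\min\{1/\eps,N\}^{1/d})$. This settles the online problem of Bender et al.\ up to a constant factor.
\end{abstract}

\section{Introduction}

We consider a sequence of jobs on a mesh-connected machine. The machine is the grid graph on $\{0,\dots,M-1\}^d$, with $N=M^d$ nodes. A job of size $k$ consists of processes $1,\dots,k$. When it arrives, the allocator must put them on a set $S$ of $k$ free nodes, where they stay until the job leaves. Departures are not announced. A sequence has \emph{utilization} $\rho$ if the total size of the live jobs never exceeds $\rho N$, and the allocator must accept every job of such a sequence. We ask how close together the processes of a job can be kept, and how well different jobs can be kept apart, when $\rho=1-\eps$ is near $1$. Throughout, $d$ is fixed, and hidden constants depend only on $d$.

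\paragraph{Motivation: Isolation versus Utilization.}
Bender et al.~\cite{bender} describe the choice that allocators face on machines such as Cplant and Red Storm. A job that gets a submesh shares no link with another job, but insisting on submeshes leaves much of the machine idle. A job that may be scattered can always be placed, but its messages travel farther and compete with those of other jobs. Bender et al.\ allow scattering and approximate the minimum average pairwise $L_1$ distance for one job. Their simulations show that good single decisions need not add up to a good sequence. They name the online problem as the main open question and suggest online packing of rectangles as an approach.

We show that from three dimensions on, an allocator can have both isolation and high utilization. Call an allocator \emph{private} if it gives each job a connected set $T\supseteq S$ such that the sets $T$ of live jobs are disjoint. The job's messages stay in the subgraph induced by $T$, and its distances are measured there. The nodes of $T\setminus S$ only forward messages and do not count toward utilization.

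Connectivity is of little use without bandwidth, which we measure as follows. A \emph{traffic pattern} assigns a rate to each pair of processes. It is \emph{admissible} if, for every interval $I\subseteq\{1,\dots,k\}$, the total rate between $I$ and the other processes is at most $|I|^{1-1/d}$. A routing may split a rate among several paths, and its \emph{congestion} is the largest total rate on a link. \emph{All-to-all traffic}, with rate $k^{-1-1/d}$ for each pair, is admissible.

For $d\ge2$, admissible patterns include, up to a constant factor, everything that the job could route with congestion $1$ on a machine of its own. To make this precise, list the nodes of that machine in \emph{Z-order}, in which every dyadic cube is an interval, and put process $i$ on the $i$th node. For $k=2^{jd}$ the job then fills a cube. An interval of $s$ nodes is a union of $O(1)$ dyadic cubes of each side $2^j\le s^{1/d}$, so only $O(s^{1-1/d})$ links leave it.

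\paragraph{Related Algorithmic Work.}
For one job, Krumke et al.~\cite{krumke} give a $2$-approximation for average pairwise distance. Bender et al.~\cite{bender} prove the ratio $2-\frac1{2d}$ for their algorithm MM and give a PTAS. Demaine et al.~\cite{towns} compute optimal sets on an empty planar grid. The closest work on sequences is by Fekete, Schweer, and Reinhardt~\cite{fsr}, who obtain the competitive factor $1.7848$ in the plane with a Hilbert curve. In their model, jobs never depart. We are not aware of earlier competitive bounds for this objective with departures.

On a line, a private allocation is an interval. Robson~\cite{robson71,robson74} shows that the best utilization is then $\Theta(1/\log N)$; see also Luby, Naor, and Orda~\cite{lno}. Bender et al.~\cite{frag} revisit this bound, also for requests that may be split into pieces. Gao, Rosenberg, and Sitaraman~\cite{grs} prove logarithmic bounds on the load of tree machines whose tasks cannot be reallocated. Hoefler et al.~\cite{hamming} avoid interference between jobs by changing the network.

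We borrow several ideas. Our subnetworks are fat-trees in the sense of Leiserson~\cite{leiserson}, with random intermediate destinations as in Valiant and Brebner~\cite{valiant}. Our allocation rule uses the stopping-time argument of Calder\'on and Zygmund~\cite{cz}. Untangling a network in a third dimension goes back to Kolmogorov and Barzdin~\cite{kb}. The adversary of Theorem~\ref{th:congestion} works in phases of growing job size, as Robson's does.

\paragraph{Our Results.}
\begin{itemize}
\item For $d\ge3$ we give a deterministic private allocator for utilization $1-\eps$ and jobs of size at least a constant $K(\eps)$. It routes every admissible pattern along paths of length $O((k/\eps)^{1/d})$, with congestion $O(\eps^{-3d}\log N)$. This is our main result (Theorem~\ref{th:main}). Some minimum size is necessary.
\item The path length is optimal for all allocators, private or not. Without isolation, MM has the best possible competitive ratio up to a constant factor (Lemma~\ref{le:distance} and Theorem~\ref{th:mm}).
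\item Every deterministic allocator suffers congestion $\Omega(\log N)$ at constant utilization, whatever shapes and routes it uses (Theorem~\ref{th:congestion}). It follows that packing rectangles of bounded aspect ratio cannot reach constant utilization.
\item For $d=2$, private allocation with path length $O(\sqrt k)$ and congestion $O(\log N)$ is possible at constant utilization (Theorem~\ref{th:plane}). Above $9/10$, some job must accept average distance $\Omega(N)$, for any fixed minimum job size (Theorem~\ref{th:planelower}).
\end{itemize}
Thus, for large jobs, the supremum of the utilizations compatible with isolation and short paths is $0$ on a line, strictly between $0$ and $1$ in the plane, and $1$ in every higher dimension.

\section{Scattered Allocations}

In this section the allocator may choose any set $S$, and jobs may share links. The lower bounds therefore apply to private allocators as well.

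\subsection{Analysis of MM}

As in~\cite{bender}, the cost of a job is the sum of the pairwise $L_1$ distances in $S$. The cost of a sequence is the sum over its jobs. We use one fact about MM~\cite{bender}: its cost is at most twice that of the best $k$ currently free nodes.

\begin{lemma}\label{le:distance}
Let $0\le\eps\le1/10$ and $N\ge12K$. For every allocator, randomized or not, there is a sequence of utilization $1-\eps$ with job sizes at least $K$ in which a job of size $k=O(\eps N+K)$ has expected average distance $\Omega(M)$. If $K\le\eps N$, this distance is $\Omega((k/\eps)^{1/d})$.
\end{lemma}

\begin{proof}
Submit $m=\lfloor(1-\eps)N/K\rfloor$ jobs of size $K$. Let $r=\lceil4\eps N/K\rceil+4$ and $k=rK$. Then $r\le m$ and $mK\ge N/2$, and fewer than $k/4$ nodes are free. Remove $r$ jobs chosen uniformly at random, and let $D$ be the $k$ nodes that they vacate. Now submit a job of size $k$. Its set $S$ contains at least $3k/4$ nodes of $D$, and hence at least $9k^2/16$ ordered pairs from $D$.

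Call two nodes close if their distance is less than $M/96$. A node is close to at most $N/32$ others. Two nodes of different jobs are both in $D$ with probability at most $(r/m)^2$. So the expected number of close ordered pairs of this kind in $D$ is at most $(r/m)^2mKN/32\le k^2/16$. At most $k^2/r\le k^2/4$ ordered pairs of $D$ come from a single job. In expectation, $S$ therefore contains at least $k^2/4$ ordered pairs that are not close. The same holds for some fixed choice of the removed jobs.\qed
\end{proof}

\begin{theorem}\label{th:mm}
At utilization $1-\eps$, MM is $O(\min\{1/\eps,N\}^{1/d})$-competitive. For $\eps\le1/10$, every randomized online allocator has competitive ratio $\Omega(\min\{1/\eps,N\}^{1/d})$.
\end{theorem}

\begin{proof}
Any $k\ge2$ nodes have average distance $\Omega(k^{1/d})$, and all distances are $O(M)$. Let $L=\lceil(k/\eps)^{1/d}\rceil$. If $L\le M$, divide the mesh into boxes with sides between $L$ and $2L$. At least $\eps N$ nodes are free, so some box has at least $\eps L^d\ge k$ free nodes. Thus MM achieves average distance $O(\min\{L,M\})$ for every job.

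For the lower bound, apply Lemma~\ref{le:distance} with $K=1$. Jobs of size $1$ cost nothing. An offline allocator puts the $k$ departing jobs in a cube of side $\lceil k^{1/d}\rceil$, so the ratio is $\Omega((N/k)^{1/d})$ with $k=O(\eps N+1)$.\qed
\end{proof}

\subsection{A Lower Bound on Congestion}

Small average distance keeps the average load of a link low. It does not keep the maximum low.

\begin{theorem}\label{th:congestion}
Let $\rho N/K$ exceed a suitable constant. For every deterministic allocator there is a sequence of utilization $\rho$, with job sizes at least $K$, after which every routing of the all-to-all traffic of the live jobs has congestion $\Omega(\rho\log(\rho N/K))$.
\end{theorem}

\begin{proof}
A \emph{cut} is the set of $M^{d-1}$ links between the hyperplanes $p_a=x$ and $p_a=x+1$, for some direction $a$. A job of size $k$ \emph{straddles} a cut if it has at least $k/(4d)$ processes on each side. It then sends at least $k^{1-1/d}/(8d)$ across the cut.

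Let $n=\lfloor\log_2M\rfloor$, and choose $r\in\{0,\dots,2^n-1\}$ uniformly at random. Let $\mathcal H_i$ consist of the cuts, in all directions, with $x\equiv r\pmod{2^i}$. Let $k_i=2^{id+1}$.

{\bf Claim 1:} \emph{Every job of size $k_i$ straddles a cut of $\mathcal H_i$.}

Otherwise, each direction has a slab of width at most $2^i$, bounded by consecutive cuts of $\mathcal H_i$ or by the boundary, that misses fewer than $k_i/(2d)$ processes. The intersection of these $d$ slabs has at most $2^{id}$ nodes but holds more than $k_i/2=2^{id}$ processes, which is impossible.

The sequence has one phase for each $i\ge0$ with $K\le k_i\le\rho N/4$, in increasing order. There are $q=\Omega(\log(\rho N/K))$ phases, all with $i\le n$. Phase $i$ submits jobs of size $k_i$ as long as the utilization permits. By a fixed rule, it attaches each job to one cut of $\mathcal H_i$ that the job straddles. Before phase $i+1$, we remove all jobs whose cut is not in $\mathcal H_{i+1}$.

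{\bf Claim 2:} \emph{The jobs submitted in a phase have expected total size at least $\rho N/4$.}

Everything up to the end of phase $i$ depends only on $r\bmod2^i$. Given this value, a cut of $\mathcal H_i$ belongs to $\mathcal H_j$ with probability $2^{i-j}$, for $i\le j\le n$. So each phase starts with expected live size at most $\rho N/2$. It ends with live size at least $3\rho N/4$, and the claim follows.

Jobs attached to a cut of $\mathcal H_n$ are never removed. Their expected total traffic across these cuts is at least
\[
\sum_i\frac{\rho N}4\cdot\frac{k_i^{-1/d}}{8d}\cdot2^{i-n}\ \ge\ \frac{q\rho M^{d-1}}{64d}.
\]
The cuts of $\mathcal H_n$ have at most $2dM^{d-1}$ links. Some value of $r$ therefore forces congestion at least $q\rho/(128d^2)$.\qed
\end{proof}

\begin{corollary}
A deterministic allocator that gives every job of size $k$ a private box with sides at most $\alpha k^{1/d}$ can guarantee only utilization $O(\alpha/\log N)$.
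\end{corollary}

\begin{proof}
Let the box have sides $s_1,\dots,s_d$. Route each pair through a random node of the box, correcting coordinates in the order $1,\dots,d$ from both ends. A link in direction $a$ can be used by at most $s_1\cdots s_a$ processes, each with probability at most $1/(s_1\cdots s_{a-1})$. Its load is at most $s_ak^{-1/d}\le\alpha$. Now apply Theorem~\ref{th:congestion} with $K=1$; we may assume $\rho\ge N^{-1/2}$.\qed
\end{proof}

\section{Private Allocations in Two Dimensions}

\subsection{A Limit on Utilization}

Two connected sets in the plane can be finely interleaved and still have short paths, as two combs are. Three cannot.

\begin{lemma}\label{le:three}
Let $A_1,A_2,A_3$ be disjoint connected sets in the planar mesh. If there are $3m$ disjoint rectangles that each meet all three sets, then one of the sets induces a subgraph of diameter at least $\lfloor m/2\rfloor$.
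\end{lemma}

\begin{proof}
In each rectangle take a Hamiltonian path, and in it a minimal subpath that meets all three sets. By minimality, its two ends lie in different sets, and these two sets meet it nowhere else. The third set meets its interior. For $m$ of the rectangles the third set is the same, say $A_2$. We may assume $m\ge2$.

Contract $A_1$ and $A_3$ to two poles. The graph stays planar, and the $m$ subpaths become internally disjoint arcs between the poles. Number the arcs in cyclic order. Each face of their union is bounded by two consecutive arcs. A path in $A_2$ avoids the poles, so the next arc it visits is always the same arc or a neighboring one. Since $A_2$ meets every arc, two of its nodes are at distance at least $\lfloor m/2\rfloor$ in $A_2$.\qed
\end{proof}

\begin{theorem}\label{th:planelower}
Let $d=2$. For every $\rho>9/10$ and every $K$ there is a $c>0$ with the following property for large $N$. For every private allocator, randomized or not, there is a sequence of utilization $\rho$ with job sizes at least $K$ on which, with probability at least $1/2$, the allocator fails or gives some job average distance at least $cN$.
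\end{theorem}

\begin{proof}
Let $\gamma=\rho-9/10$, $s=\lceil6\sqrt K/\gamma\rceil$, and $c=\gamma^2/(100s^2)$. Submit $\lfloor\rho N/K\rfloor$ jobs of size $K$, and let $D$ be the set of nodes holding their processes. Color these jobs independently and uniformly with $1,2,3$, which splits $D$ into $D_1,D_2,D_3$. For $r=1,2,3$ in turn, remove the jobs of color $r$ and submit one large job of size $|D_r|$, unless this size is zero. Let $S_r\subseteq T_r$ be its sets.

Right after this job is placed, exactly $N-|D|$ nodes hold no process. They include all of $D_r\setminus S_r$, because $D_r$ was occupied when the earlier large jobs were placed. Hence
\begin{equation}\label{eq:holes}
|D_r\setminus S_r|\le N-|D|.
\end{equation}

Divide the mesh into rectangular cells with sides between $s$ and $2s$. For a cell $Z$, the variable $|D_r\cap Z|$ has mean $|D\cap Z|/3$ and variance at most $Ks^2$. Therefore
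\[
E=\sum_{Z,r}\Bigl||D_r\cap Z|-\tfrac13|D\cap Z|\Bigr|
\]
has expectation at most $3\sqrt KN/s\le\gamma N/2$. With probability at least $1/2$ we have $E\le\gamma N$, and the same is true for some fixed coloring. Assume that $E\le\gamma N$. In particular, no $D_r$ is empty.

Suppose that all three large jobs have average distance less than $cN$. Choose a node of $S_r$ whose average distance to the rest of $S_r$ is less than $cN$. Let $A_r$ be the ball around it in $T_r$ of radius $3cN/\gamma$. By Markov's inequality, $|S_r\setminus A_r|\le\gamma N/3$. With~\eqref{eq:holes}, the cells missed by $A_r$ contain at most $N-|D|+\gamma N/3$ nodes of $D_r$. So the cells missed by at least one of $A_1,A_2,A_3$ contain at most
\[
9(N-|D|)+3\gamma N+3E
\]
nodes of $D$. The other cells contain at least $10|D|-9N-6\gamma N\ge3\gamma N$ nodes of $D$, for large $N$. There are thus at least $3\gamma N/(4s^2)$ of them.

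By Lemma~\ref{le:three}, some $A_r$ has diameter at least $\gamma N/(8s^2)-2$. But its diameter is at most $6cN/\gamma=0.06\,\gamma N/s^2$, a contradiction for large $N$.\qed
\end{proof}

\subsection{An Algorithm for Constant Utilization}

\begin{theorem}\label{th:plane}
For $d=2$ there is a deterministic private allocator for utilization $1/576$ and jobs of all sizes. It routes every admissible pattern along paths of length $O(\sqrt k)$ with congestion $O(\log N)$.
\end{theorem}

\begin{proof}
We may assume $M\ge24$, since otherwise no job can arrive. Let $n$ be largest with $3\cdot2^n\le M$, so that $4^n>N/36$. Let $h_i=\lceil2^i/n\rceil$. A square of level $0$ is a single node, called a \emph{leaf}. A square of level $i\ge1$ consists of a central \emph{cross} of $h_i$ rows and $h_i$ columns, with a square of level $i-1$ in each of its four corners. The side of a square of level $n$ is $2^n(1+\sum_{i=1}^nh_i2^{-i})\le M$. We use one such square.

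\algbox{For a job of size $k$, let $m$ be least with $4^m\ge2k$.
\begin{enumerate}
\item Find a square $Q$ of level $m$ with $k$ leaves that lie outside all squares claimed by live jobs. Claim $Q$, and let $S$ consist of these leaves.
\item Place the processes on $S$ so that every square holds an interval of them.
\item Let $T$ consist of $S$ and the crosses of all squares in $Q$ that meet $S$.
\end{enumerate}}

A job claims fewer than $8k$ leaves. So fewer than $N/72<4^n/2$ leaves are claimed at any time, and $Q$ exists by averaging. A square that meets $S$ is not contained in a previously claimed square of a live job, so its cross avoids all such squares. Every job's set $T$ lies in its own claimed square. Hence the sets $T$ are disjoint.

The \emph{lines} of a square of level $i$ are the $h_i$ columns of its cross if $i$ is even, and the $h_i$ rows if $i$ is odd. A leaf is its own single column. When prolonged into the cross of the parent, each line meets every line of the parent. To connect two leaves, choose a random line in each square on the two chains up to their lowest common ancestor, and follow these lines. This route stays in $T$ and has length $O(2^m)=O(\sqrt k)$.

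A square of level $i$ holds an interval of at most $4^i$ processes, so traffic at most $2^i$ leaves it. Its lines are used only by traffic that leaves it or one of its children, which has total rate at most $2^{i+1}$. Each line thus carries at most $2^{i+1}/h_i\le2n$. A link lies on prolonged lines of at most five squares.\qed
\end{proof}

\section{Higher-Dimensional Meshes}

\begin{theorem}\label{th:main}
Let $d\ge3$ and $0<\eps\le1/2$. There are a constant $K=O(\eps^{-3d-1})$ and a deterministic private allocator that accepts every sequence of utilization $1-\eps$ with job sizes at least $K$. For a job of size $k$, it routes every admissible pattern along paths of length $O((k/\eps)^{1/d})$ with congestion $O(\eps^{-3d}\log N)$.
\end{theorem}

At this utilization, jobs have to interleave, and jobs of $\Theta(\log N)$ different magnitudes may surround the same place. We proceed in three steps. First, we fix a fat-tree in the mesh. Second, we allocate nodes so that every part of the tree is needed by a bounded number of jobs. Third, we use the extra dimension to give these jobs disjoint copies of each part.

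The first two steps take place in a \emph{coarse mesh} $\{0,\dots,2^n-1\}^d$ with $n\ge1$. Its nodes will later be blocks of the machine. A \emph{cube} of level $i$ is a dyadic cube of side $2^i$. We write $\hat R$ for the parent of a cube $R$, with $\hat R=R$ at level $n$.

\subsection{A Fat-Tree of Sheets}

Let $h_i=\lceil2^i/n\rceil$ for $0\le i\le n$.

\begin{lemma}\label{le:offsets}
There are sets $Y_i\subseteq\{0,\dots,2^i-1\}$ with $|Y_i|=h_i$ such that every integer $x$ satisfies $x\bmod2^i\in Y_i$ for at most four levels $i$.
\end{lemma}

\begin{proof}
Choose the sets in order of increasing $i$, and count for each $x$ the levels that contain it so far. Before step $i$, this count depends only on $x\bmod2^i$. Let $Y_i$ consist of $h_i$ residues with the lowest counts. Then any two counts always differ by at most one. Their final mean is $\sum_ih_i2^{-i}\le(n+1)/n+2\le4$.\qed
\end{proof}

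Let $a(i)=1$ for even $i$ and $a(i)=2$ for odd $i$. A \emph{sheet} of a cube $R$ of level $i$ is a set
\[
\{p\in\hat R: p_{a(i)}=x\},
\]
where $x$ is in the range of $R$ in direction $a(i)$ and $x\bmod2^i\in Y_i$. The \emph{hub} of $R$ is the union of its $h_i$ sheets. The hub of a single node contains that node, and every sheet of a cube meets every sheet of its parent.

Every node lies in at most $2^{d+2}$ hubs. Indeed, each of its first two coordinates qualifies for at most four levels, and for each such level at most $2^{d-1}$ cubes have a sheet through the node.

For a cube $Q$ and a set $U\subseteq Q$, let $V(Q,U)$ be the union of the hubs of all cubes $R\subseteq Q$ that meet $U$. This set is connected if $Q$ has positive level.

\begin{lemma}\label{le:routing}
Let $Q$ have side $L$. Consider traffic between the nodes of $U$ in which rate at most $\lambda\ell^{d-1}$ leaves each cube of side $\ell$. This traffic can be routed in $V(Q,U)$ along paths of length $O(L)$ with congestion $O(\lambda n)$.
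\end{lemma}

\begin{proof}
We describe a random route between distinct nodes $u,v\in U$, and split their traffic according to its distribution. Let $\{u\}=R_0\subset R_1\subset\dots\subset R_t$ be the chain of cubes up to the smallest one that also contains $v$. Choose a sheet $\Sigma_i$ of each $R_i$, independently and uniformly. Let $q_0=u$. For $1\le i\le t$, choose $q_i$ uniformly in $\Sigma_{i-1}\cap\Sigma_i$. Its coordinates $3,\dots,d$ are then uniform over the ranges of $R_i$. Finally, choose $q_{t+1}$ uniformly in $\Sigma_t\cap R_t$.

Both $q_i$ and $q_{i+1}$ lie in $\Sigma_i$, and we join them inside this sheet. Let $b=3-a(i)$. First move in direction $b$ to a new uniform value in the range of $R_i$. Then correct coordinates $3,\dots,d$ in turn. Last, move in direction $b$ to $q_{i+1}$. This gives a half-route from $u$ to $q_{t+1}$ of length $O(2^t)$. Construct a half-route from $v$ in the same way, with the same $\Sigma_t$ and $q_{t+1}$, and join the two.

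Fix $\Sigma_i$. During each straight move in it, $d-2$ of its free coordinates stay unchanged. These are independent, and each is uniform on at least $2^i$ values. At most two moves have the same direction. So the expected number of times that a half-route uses a given link at level $i$ is at most
\[
2h_i^{-1}2^{-i(d-2)}\le2n\,2^{-i(d-1)}.
\]
A half-route from $u$ uses the hub of a cube $R$ of level $i\ge1$ only if $v$ is outside the child of $R$ that contains $u$. These half-routes have total rate at most $2^d\lambda2^{(i-1)(d-1)}=2\lambda2^{i(d-1)}$. For $i=0$ the rate is at most $\lambda$. Each hub therefore puts load at most $4\lambda n$ on a link, and a link lies in at most $2^{d+2}$ hubs.\qed
\end{proof}

\subsection{The Allocation Rule}

Let $0<\eta<1$ and $\tau=2^{-d}\eta^2$. A job now requests $b$ nodes of the coarse mesh. It reserves that many, but it uses only those around which its reservation is dense at every level.

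\algbox{Let $m$ be least with $\eta2^{md}\ge b$, or let $m=n$ if no level qualifies.
\begin{enumerate}
\item Find a cube $Q$ of level $m$ with at least $b$ unreserved nodes, and reserve $b$ of them until the job departs.
\item Call a cube $R\subseteq Q$ \emph{light} if the job has reserved fewer than $\tau|R|$ of its nodes. Let $U$ be the set of the job's reserved nodes that lie in no light cube.
\item Give the job the nodes $U$ and the network $V=V(Q,U)$.
\end{enumerate}}

\begin{lemma}\label{le:rule}
Suppose that the live requests never total more than $(1-\eta)2^{nd}$. Then the rule always succeeds, with $|Q|\le2^db/\eta$ and $|U|\ge(1-\eta)b$. At all times, each node lies in at most $C=\lceil2^{d+2}/\tau\rceil$ of the networks $V$.
\end{lemma}

\begin{proof}
When the job arrives, at least $\eta2^{nd}+b$ nodes are unreserved. So $Q$ exists, by averaging if $\eta2^{md}\ge b$ and trivially if $m=n$. We have $m\ge1$, and the bound on $|Q|$ follows from the choice of $m$.

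The maximal light cubes are disjoint. Together they contain at most $\tau|Q|\le\eta b$ of the job's reserved nodes, which gives the bound on $|U|$.

If a job takes the hub of $R$, then $R$ meets $U$ and is not light. The job thus holds a reservation on at least $\tau|R|$ nodes of $R$. Reservations are disjoint, so at most $1/\tau$ live jobs take this hub. Each node lies in at most $2^{d+2}$ hubs.\qed
\end{proof}

It is essential that the unused nodes stay reserved. Releasing them could make further cubes light, and the last count would fail.

\subsection{Separating the Networks}

We now expand each coarse node into a \emph{block} $\{1,\dots,B\}^d$ of the machine. This is the only step that needs $d\ge3$.

\begin{lemma}\label{le:block}
Let $d\ge3$ and $B>2\Gamma$. A block contains disjoint connected sets, a \emph{core} and one \emph{body} for each color $1,\dots,\Gamma$, with the following properties.
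\begin{enumerate}
\item Each of the sets induces a subgraph of diameter $O(B)$, and any two of them are joined by a link.
\item Bodies of the same color in neighboring blocks are joined by a link.
\item The core has at least $(1-3\Gamma/B)B^d$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{wires} of color $c$ are the $d$ axis-parallel lines of the block through $(c,\dots,c)$. A node on such a wire has $d-1$ coordinates equal to $c$. Since $d\ge3$, wires of different colors are disjoint. The body of color $c$ consists of its wires and of all nodes with $p_1=\Gamma+c$ that are on no wire of another color. The core consists of the nodes with $p_1>2\Gamma$ that are on no wire. These sets are disjoint. Property~2 holds because wires continue from block to block.

A hyperplane $p_1=x$ with $x>\Gamma$ meets the wires only in the $\Gamma$ nodes $(x,c,\dots,c)$. So the core has $(B-2\Gamma)(B^{d-1}-\Gamma)$ nodes, which gives Property~3. From any node of this hyperplane we can walk to $(x,B,\dots,B)$ without entering a wire: raise a largest one of the coordinates $2,\dots,d$ to $B$, and then raise the others. This bounds the diameters. Started at $(x,c,\dots,c)$, the first step of this walk is a link from a wire of color $c$ into the set that owns the hyperplane. This proves Property~1.\qed
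\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Let $\eta=\eps/5$, take $C$ from Lemma~\ref{le:rule}, and set
\[
\Gamma=(2d+1)^2C+1,\qquad B_0=\lceil3d\Gamma/\eta\rceil,\qquad K=\lceil(2B_0)^d/\eta\rceil.
\]
Then $B_0=O(\eps^{-3})$ and $K=O(\eps^{-3d-1})$. We may assume $N\ge K$. Choose $n\ge1$ with $B_0\le M/2^n<2B_0$, and let $B=\lfloor M/2^n\rfloor$. We use $2^{nd}$ blocks of side $B$, arranged as the coarse mesh. They cover at least $(1-1/B_0)^dN\ge(1-\eta)N$ nodes. Each core has $P\ge(1-\eta)B^d$ nodes.

{\bf Claim 1:} \emph{Every job can be placed.}

A job of size $k$ requests $b=\lceil k/((1-\eta)P)\rceil$ blocks. Since $k\ge P/\eta$, we have $b\le(1+\eta)k/((1-\eta)P)$. The live requests therefore total at most
\[
\frac{(1+\eta)(1-5\eta)}{(1-\eta)^3}\,2^{nd}\le(1-\eta)2^{nd},
\]
and Lemma~\ref{le:rule} applies. The cores of the blocks in $U$ have at least $(1-\eta)bP\ge k$ nodes. We fill them with the processes $1,\dots,k$, taking the blocks in Z-order.

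{\bf Claim 2:} \emph{The jobs can be given disjoint connected sets $T$.}

For each block $v$ of its network $V$, the new job picks a color $c(v)$ that no other live job has picked for a block within distance two of $v$. At most $(2d+1)^2C<\Gamma$ colors are excluded. The job takes the body of color $c(v)$ in $v$ and in every neighbor of $v$ that belongs to $V$. Let $T$ consist of these bodies and the cores of the blocks in $U$.

Two jobs could take the same body only by picking its color at blocks within distance two. Cores belong to reserved blocks. So the sets $T$ are disjoint. For neighbors $v,w\in V$, Lemma~\ref{le:block} gives a path of length $O(B)$ in $T$ from the body $c(v)$ in $v$, through the body $c(v)$ in $w$, to the body $c(w)$ in $w$. Each core of the job is joined to the bodies of its block. Thus $T$ is connected.

{\bf Claim 3:} \emph{Admissible patterns can be routed as stated.}

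A coarse cube of side $\ell$ holds an interval of at most $(B\ell)^d$ processes. The traffic between blocks therefore satisfies Lemma~\ref{le:routing} with $\lambda=B^{d-1}$. Replace each step of a coarse route by a simple path as in Claim~2. At both ends, add a path of length $O(B)$ through the core to the process. Traffic within one block stays in its core.

The side of $Q$ is $O((b/\eta)^{1/d})$, and $bB^d=O(k)$. So the routes have length $O((k/\eps)^{1/d})$. Each process has total rate at most $1$, so the paths through a core add $O(B^d)$ to the load of a link. The rest of the load comes from the $O(1)$ coarse links at that block. The congestion is $O(B^{d-1}n+B^d)=O(\eps^{-3d}\log N)$.\qed

\medskip
Lemma~\ref{le:distance} and Theorem~\ref{th:congestion} allow any fixed minimum job size. Hence the path length in Theorem~\ref{th:main} is optimal up to a constant factor, and for fixed $\eps$ so is the congestion.

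Jobs smaller than $K$ can be accepted by counting them as having size $K$. Some charge of this kind is unavoidable for utilization $\rho>4/5$. Submit $\lfloor\rho N\rfloor$ jobs of size $1$. At least half of their processes lie on nodes of one checkerboard parity. Remove these jobs, and refill with at least $\rho N/4-1$ jobs of size $2$. Each new job needs a node of the other parity, and at most $(1-\rho)N+1$ of those are available. For large $N$, the allocator fails.

\section{Conclusions}

For the average pairwise distance of a job sequence, no online allocator improves on MM by more than a constant factor in the worst case. On meshes of three or more dimensions, the same distances can be had with complete isolation, at any constant utilization below $1$, provided that jobs are not too small. The bandwidth falls by a logarithmic factor, which deterministic allocators lose even when they share links. Rectangles cannot achieve this, and in the plane no shape can.

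These results are asymptotic. The constant $K$ is far too large for an actual machine, and our routes are not dimension-ordered. We have not determined the best dependence of $K$ or of the congestion on $\eps$. The planar threshold is known only to lie between $1/576$ and $9/10$. Finally, the adversary of Theorem~\ref{th:congestion} observes where jobs are placed. It remains open how much congestion a randomized allocator can save when the sequence is fixed in advance.

\end{document}
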